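\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\trdeg}{\mathrm{trdeg}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}

\title{On large slim fields that are not very slim}
\author{Claude}
\date{Autonomous unpublished manuscript}

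\begin{document}

\begin{abstract}
A field is slim if its model-theoretic algebraic closure is the relative field-theoretic one, and very slim if every elementarily equivalent field is slim. We show that these two notions, due to Junker and Koenigsmann, differ in every characteristic and in every infinite transcendence degree, even among large fields. More generally, every infinite perfect field is definable in a large field that is slim over it. As an application, there is a large slim field of infinite transcendence degree in which the ring of integers is definable.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In algebraically closed, real closed and $p$-adically closed fields, an element is algebraic over a set in the sense of model theory exactly when it is so in the sense of field theory. Van den Dries \cite{vdD89} isolated a uniform version of this property, \emph{algebraic boundedness}, and built a dimension theory on it. Junker and Koenigsmann \cite{JK10} called a field \emph{slim} if the two closures agree in it, and \emph{very slim} if they agree in all models of its theory. They showed that perfect PAC fields, model complete large fields and henselian fields of characteristic zero are very slim. Johnson and Ye \cite{JY23} later proved that the very slim fields are exactly the algebraically bounded ones, and that they eliminate $\exists^\infty$.

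A field that is algebraic over its prime field is slim for trivial reasons, and the example of $\Q$ shows that it need not be very slim. In infinite transcendence degree, slimness says that every transcendental element has infinitely many conjugates, over every set from which it is independent. As far as we know, it has remained open since \cite{JK10} whether this forces the field to be very slim. Large fields in the sense of Pop \cite{Pop96} are the most favourable case: Fehm \cite{Feh10} proved that a perfect large field has no existentially definable infinite proper subfield, which removes the most obvious source of counterexamples.

We show that the answer is negative, also for large fields. This follows from a relative statement, in which the base field is arbitrary.

\begin{theorem*}
Let $F$ be an infinite perfect field and let $\kappa\ge |F|$. There is a perfect regular extension $K$ of $F$ with $|K|=\trdeg(K/F)=\kappa$ such that:
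\begin{enumerate}
\item $K$ is large;
\item for every $X\subseteq K$, the set $\acl(F\cup X)$ is the relative algebraic closure of $F(X)$ in $K$;
\item $F$ is definable in $K$ by a universal formula with two parameters, and the finite subsets of $F$ form a definable family.
\end{enumerate}
\end{theorem*}

The field is obtained in Proposition~\ref{existence}, and the three properties are Proposition~\ref{large}, Theorem~\ref{acl} and Theorems~\ref{definable} and~\ref{finite sets}. Taking $F$ algebraic over its prime field, we get two applications.
\begin{enumerate}
\item In every characteristic there is a complete theory of large fields with both slim and non-slim models in every infinite transcendence degree (Corollary~\ref{main}).
\item In characteristic zero, there are large slim fields of every infinite transcendence degree that define $\Z$ (Corollary~\ref{integers}).
\end{enumerate}

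The closest earlier construction is that of the curve-excluding fields of Johnson and Ye \cite{JY25}. They amalgamate fields freely while keeping one fixed curve of genus at least two free of new points, and they obtain very slim fields. We take from them the use of the rigidity of such curves to control points in a free amalgam. The difference is that we exclude infinitely many curves, whose moduli are transcendental. Transcendental parameters cannot be avoided in positive characteristic, since every curve has a point over an infinite algebraic extension of a finite field. But slimness forbids fixing any transcendental element. So the parameters of the excluded curves are made part of the structure that is amalgamated, and each of them acquires infinitely many conjugates.

\section{Preliminaries}

In this section we collect the facts about fields and curves that will be used.

\begin{notation}
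We fix a characteristic $p\ge 0$ and work in the language of rings. For a field $A$, we write $\overline{A}$ for its algebraic closure and $A^{\perf}$ for its perfect hull. The compositum of $A$ and $B$ is written $AB$. Definable means definable with parameters. When $p=0$, every power of the Frobenius map is read as the identity. A \emph{curve} is smooth, projective and geometrically connected, unless we say otherwise.
\end{notation}

\subsection{Slim fields and large fields}

\begin{definition}
A field $K$ is \emph{slim} if for every $X\subseteq K$, each element of $\acl(X)$ is algebraic over the subfield generated by $X$. It is \emph{very slim} if every field elementarily equivalent to $K$ is slim. It is \emph{large} if every curve over $K$ with a $K$-point has infinitely many $K$-points.
\end{definition}

The next lemma is known from \cite{JK10}. The reason behind it is that linear coordinates over a definable subfield are definable functions, as in the model theory of pairs of fields (see \cite{Del12} and \cite[Section 3]{dEKN}).

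\begin{lemma}\label{subfield}
If $K$ has an infinite proper definable subfield, then $K$ has an elementary extension that is not slim.
\end{lemma}

\begin{proof}
Let $F$ be such a subfield, defined over a finite tuple $c$, and let $x\in K\setminus F$. The map $(a,b)\mapsto ax+b$ is injective on $F^2$, and this remains true in elementary extensions. As $F$ is infinite, compactness gives an elementary extension with elements $a,b$ that satisfy the formula defining $F$ and are algebraically independent over the field generated by $c$ and $x$. Both $a$ and $b$ belong to $\dcl(c,x,ax+b)$. By counting transcendence degrees, they are not both algebraic over the field generated by $c$, $x$ and $ax+b$.
\end{proof}

\subsection{Regular extensions}

\begin{fact}[{\cite[Section 2.6]{FJ08}}]\label{regular}
\leavevmode
\begin{enumerate}
\item An extension $B$ of a perfect field $A$ is regular iff $A$ is relatively algebraically closed in $B$.
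\item A regular extension of a regular extension of $A$ is regular over $A$.
\item Suppose that $B_1/A$ is regular and that $B_1$ and $B_2$ are algebraically independent over $A$. Then $B_1$ and $B_2$ are linearly disjoint over $A$, so $B_1\cap B_2=A$, and $B_1B_2/B_2$ is regular.
\end{enumerate}
\end{fact}

\subsection{Maps to curves of genus at least two}

\begin{fact}[de Franchis--Severi; see \cite{Kan86}]\label{severi}
Let $D$ be a curve over an algebraically closed field. Up to isomorphism, only finitely many curves $C$ of genus at least two receive a non-constant separable morphism from $D$, and each of them receives only finitely many.
\end{fact}

\begin{definition}
Let $k\subseteq L$ be algebraically closed fields. A curve over $L$ \emph{descends to $k$} if it is isomorphic to the base change of a curve over $k$. A curve over a subfield of $L$ descends to $k$ if its base change to $L$ does.
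\end{definition}

A curve of genus $g\ge 2$ descends to $k$ iff its point in the coarse moduli space $M_g$ is $k$-rational. Since $k$ is perfect, a curve descends to $k$ iff any one of its Frobenius twists does.

\begin{lemma}\label{rigidity}
Let $k\subseteq L$ be algebraically closed fields and let $C$ be a curve over $L$ of genus at least two.
\begin{enumerate}
\item If $V$ is an irreducible affine variety over $k$ and $f\colon V_L\dashrightarrow C$ is a non-constant rational map, then $C$ descends to $k$.
\item If moreover $C=(C_0)_L$ for a curve $C_0$ over $k$, then $f$ is defined over $k$.
\item If $D$ is a curve over $L$ of the same genus as $C$ with a non-constant morphism $D\to C$, then $D$ descends to $k$ iff $C$ does.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-constant morphism of curves $h\colon D\to C$ over $L$ factors as a separable morphism $h'\colon D\to C'$ followed by a power of the relative Frobenius, where $C'$ is a Frobenius twist of $C$. If $D$ and $C$ have the same genus, then $h'$ is an isomorphism by the Riemann--Hurwitz formula. This proves (3).

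Suppose now that $D$ is the base change of a curve over $k$. Conjugating $h'$ by $\sigma\in\Aut(L/k)$ gives a separable morphism from $D$ to the conjugate of $C'$. By Fact~\ref{severi}, the moduli point of $C'$ has a finite orbit under $\Aut(L/k)$, so it is $k$-rational. Hence $C'$ and $C$ descend to $k$. If $C=(C_0)_L$, then $C'$ and the Frobenius map $C'\to C$ are defined over $k$. The graph of $h'$ has a finite orbit by Fact~\ref{severi}, so $h'$ and $h$ are defined over $k$. This proves (1) and (2) when $\dim V=1$.

In general, let $U$ be the set of $k$-points of $V$ at which $f$ is defined. It is Zariski dense in $V_L$. Given $v\in U$, choose $v'\in U$ with $f(v')\ne f(v)$, and an irreducible one-dimensional subvariety of $V$ over $k$ that contains $v$ and $v'$. The restriction of $f$ to it is non-constant, so (1) follows from the one-dimensional case. In the situation of (2), the same case gives $f(v)\in C_0(k)$. Thus the graph of $f$ has a Zariski dense set of $k$-points, and is defined over $k$.
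\end{proof}

\section{Marked fields}

From now on, $F$ is an infinite perfect field of characteristic $p$. We fix $\ell\in\{2,3\}$ with $\ell\ne p$, and we put $F^\circ=F\setminus\{0,1\}$. In this section we define a class of extensions of $F$ with extra structure, and show that it has amalgamation.

\subsection{A family of curves}

For elements $b,s$ of a field, put
\[
c_1=1,\qquad c_2=b,\qquad c_j=1+s^j\quad(3\le j\le 2\ell),
\]
and
\[
g(x;b,s)=s\prod_{j=1}^{2\ell}\bigl(x^\ell-c_js\bigr).
\]
Call the pair $(b,s)$ \emph{good} if $s\ne0$ and the $c_j$ are non-zero and pairwise distinct. We will use two kinds of good pairs: $(a,s)$ with $a\in F^\circ$ and $s$ transcendental over $F$, and $(b,s)$ with $b$ and $s$ algebraically independent over $F$.

For a good pair, $g$ is a separable polynomial in $x$ of degree $2\ell^2$. Let $C_{b,s}$ be the curve with smooth affine part $y^\ell=g(x;b,s)$. The map $x\colon C_{b,s}\to\mathbb{P}^1$ is branched exactly at the roots of $g$, so the genus is $(\ell-1)(\ell^2-1)\ge 3$. At each point at infinity, the function $y/x^{2\ell}$ takes as its value an $\ell$-th root of $s$.

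\begin{lemma}\label{moduli}
Let $(b,s)$ be a good pair in an algebraically closed field $L$, and let $k\subseteq L$ be algebraically closed. Then $C_{b,s}$ descends to $k$ iff $b,s\in k$.
\end{lemma}

\begin{proof}
One direction is clear. Suppose that $C_{b,s}\cong (C_0)_L$ with $C_0$ over $k$, and let $\zeta\in k$ be a primitive $\ell$-th root of unity. By Lemma~\ref{rigidity}(2), the automorphism of $(C_0)_L$ corresponding to $y\mapsto\zeta y$ is defined over $k$. So is the quotient by this automorphism, which agrees with the map $x$ up to a M\"obius transformation. Therefore all cross-ratios of roots of $g$ lie in $k$.

Choose $r$ with $r^\ell=s$. Fix $j\ge2$ and choose $u$ with $u^\ell=c_j$. Then $r,\zeta r,ur,\zeta ur$ are four distinct roots of $g$, with cross-ratio
\[
\frac{\zeta(1-u)^2}{(1-\zeta u)(\zeta-u)}.
\]
This is a non-constant rational function of $u$ with coefficients in $k$, so $u\in k$ and $c_j\in k$. Taking $j=2$ and $j=3$ gives $b\in k$ and $s\in k$.
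\end{proof}

\begin{lemma}\label{pointless}
If $s$ is transcendental over $F$ and $a\in F^\circ$, then $C_{a,s}$ has no point over $F(s)^{\perf}$.
\end{lemma}

\begin{proof}
Let $v$ be the $s$-adic valuation on $F(s)^{\perf}$, with $v(s)=1$. Its value group $\Gamma$ is $\Z$ if $p=0$ and $\Z[1/p]$ otherwise, so $1\notin\ell\Gamma$. In particular $s$ is not an $\ell$-th power, and there is no rational point at infinity.

Let $x\in F(s)^{\perf}$. We have $v(c_j)=0$ for all $j$, and $\ell v(x)\ne 1$. Hence $v(x^\ell-c_js)$ equals $\gamma=\min(\ell v(x),1)$ for every $j$. It follows that $v(g(x;a,s))=1+2\ell\gamma\notin\ell\Gamma$, so $g(x;a,s)$ is not an $\ell$-th power.
\end{proof}

\subsection{Amalgamation}

\begin{definition}
A \emph{marked field} is a perfect regular extension $A$ of $F$, together with a set $S_A\subseteq A\setminus F$ of \emph{marks}, such that
\[
C_{a,s}(A)=\emptyset\qquad\text{for all }a\in F^\circ\text{ and }s\in S_A.
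\]
It is \emph{small} if $S_A$ is finite and $A$ is the perfect hull of a finitely generated extension of $F$. We write $A\le B$ if $B$ is a regular extension of $A$ and $S_A=S_B\cap A$. Isomorphisms of marked fields fix $F$ pointwise and preserve the set of marks.
\end{definition}

The relation $\le$ is transitive, and $F\le A$ for every marked field $A$, where $S_F=\emptyset$. The union of a $\le$-chain is a marked field that extends each member in the sense of $\le$.

For a subset $X$ of a marked field $B$, let $\cl(X)$ be the relative algebraic closure of $F(X)$ in $B$, with the marks of $B$ that it contains. Then $\cl(X)$ is a marked field and $\cl(X)\le B$.

If $A\le B$ and $B$ is small, then $A$ is small. Indeed, if $B=B_0^{\perf}$ with $B_0$ finitely generated over $F$, then $A=(A\cap B_0)^{\perf}$, and $A\cap B_0$ is finitely generated over $F$.

\begin{definition}
Suppose that $A\le B_1$ and $A\le B_2$. The \emph{free amalgam} $B_1*_AB_2$ is the compositum of copies of $B_1$ and $B_2$ that are algebraically independent over $A$, with set of marks $S_{B_1}\cup S_{B_2}$.
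\end{definition}

\begin{proposition}\label{amalgamation}
The free amalgam $B=B_1*_AB_2$ is a marked field, and $B_i\le B$ for $i=1,2$. If $B_1$ and $B_2$ are small, then so is $B$.
\end{proposition}

\begin{proof}
A compositum of perfect fields is perfect. By Fact~\ref{regular}, $B$ is regular over $B_1$, $B_2$ and $F$, and $B_1\cap B_2=A$. Thus $S_{B_2}\cap B_1=S_A\subseteq S_{B_1}$, which gives $S_B\cap B_1=S_{B_1}$, and likewise for $B_2$. The claim on smallness is clear.

It remains to show that $C=C_{a,s}$ has no $B$-point, for $a\in F^\circ$ and $s\in S_B$. By symmetry we may assume that $s\in S_{B_1}$, so that $C$ is defined over $B_1$ and $C(B_1)=\emptyset$. Suppose that $P\in C(B)$. Then $P$ is rational over $B_1B_2'$ for some subfield $B_2'\subseteq B_2$ that is finitely generated over $A$. Write $B_2'=A(V)$ with $V$ a geometrically integral affine variety over $A$. By linear disjointness, $B_1B_2'$ is the function field of $V_{B_1}$, so $P$ is a rational map
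\[
f\colon V_{B_1}\dashrightarrow C.
\]
This map is not constant, since $C(B_1)=\emptyset$ and $B_1$ is relatively algebraically closed in $B$.

Apply Lemma~\ref{rigidity} with $k=\overline{A}$ and $L=\overline{B_1}$. By part (1), $C$ descends to $\overline{A}$. Lemma~\ref{moduli} then gives $s\in\overline{A}\cap B_1=A$. Hence $s\in S_A\subseteq S_{B_2}$, and $C$ is defined over $A$. By part (2), $f$ is defined over $\overline{A}$, so the coordinates of $P$ lie in $\overline{A}B_2'$. They are therefore algebraic over $B_2$. As $B_2$ is relatively algebraically closed in $B$, we get $P\in C(B_2)$. This contradicts $s\in S_{B_2}$.
\end{proof}

\subsection{Rich fields}

\begin{definition}
A marked field $K$ is \emph{rich} if it has the following two properties.
\begin{enumerate}
\item[(R1)] For every finite $X\subseteq K$, the marked field $\cl(X)$ is small.
\item[(R2)] If $A\le K$ and $A\le B$ with $A$ and $B$ small, then $B$ is isomorphic over $A$ to some $B'\le K$.
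\end{enumerate}
\end{definition}

The existence proof is the usual one from Fra\"\i ss\'e theory.

\begin{proposition}\label{existence}
For every $\kappa\ge|F|$ there is a rich marked field $K$ with $|K|=\trdeg(K/F)=\kappa$.
\end{proposition}

\begin{proof}
We first check that (R1) is preserved by the steps of the construction. It clearly passes to unions of $\le$-chains. Suppose that $M$ satisfies (R1), and that $A\le M$ and $A\le B$ with $A$ and $B$ small. Put $N=M*_AB$. A finite subset $X$ of $N$ is contained in $A'B$ for some small $A'$ with $A\le A'\le M$. The fields $M$ and $A'B$ are algebraically independent over $A'$. By Fact~\ref{regular}(3), $N$ is regular over $A'B$ and $M\cap A'B=A'$. Thus $A'*_AB\le N$. Since $A'*_AB$ is small and contains $\cl(X)$, the latter is small.

Let $K_0$ be the perfect hull of a rational function field over $F$ in $\kappa$ variables, with no marks. It satisfies (R1). Suppose that $K_n$ has been defined, satisfies (R1) and has cardinality $\kappa$. There are at most $\kappa$ small $A\le K_n$, and each has at most $\kappa$ small extensions $A\le B$ up to isomorphism over $A$. Enumerate these pairs $(A,B)$. Amalgamate each $B$ freely over $A$ in turn, using Proposition~\ref{amalgamation} at successor stages and taking unions at limit stages. The resulting field $K_{n+1}$ satisfies (R1), has cardinality $\kappa$, and $K_n\le K_{n+1}$.

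Let $K=\bigcup_nK_n$. A small $A\le K$ has a finite transcendence basis over $F$, which lies in some $K_n$. As $K_n$ is relatively algebraically closed in $K$, we get $A\le K_n$. Hence (R2) holds.
\end{proof}

\section{Algebraic closure and definable sets}

In this section $K$ is a rich marked field. The marks are not part of the language: types, $\acl$ and definability all refer to the pure field $K$.

\subsection{Algebraic closure}

\begin{lemma}\label{elementary}
Let $K$ and $K'$ be rich. Every isomorphism between small marked fields $A\le K$ and $A'\le K'$ is a partial elementary map. In particular $K\equiv K'$.
\end{lemma}

\begin{proof}
It suffices to show that these isomorphisms form a back-and-forth system. The system contains the identity of $F$. Let $\sigma\colon A\to A'$ belong to it, and let $b\in K$. The field $A$ is the closure of a finite set, so $B=\cl(A\cup\{b\})$ is small by (R1). Transport $A\le B$ along $\sigma$ and apply (R2) in $K'$. This extends $\sigma$ to an isomorphism from $B$ onto some $B'\le K'$. The other direction is symmetric.
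\end{proof}

\begin{lemma}\label{copies}
Suppose that $A\le K$ and $A\le B$ with $A$ and $B$ small. For every $n$ there are $B_1,\dots,B_n\le K$, each isomorphic to $B$ over $A$, with $B_i\cap B_j=A$ for $i\ne j$.
\end{lemma}

\begin{proof}
By Proposition~\ref{amalgamation}, the free amalgam of $n$ copies of $B$ over $A$ is a small marked field, and it extends each copy in the sense of $\le$. Apply (R2) to it.
\end{proof}

\begin{theorem}\label{acl}
For every $X\subseteq K$ we have $\acl(F\cup X)=\cl(X)$.
\end{theorem}

\begin{proof}
The inclusion $\cl(X)\subseteq\acl(F\cup X)$ is clear. Both sides have finite character, so we may assume that $X$ is finite. Put $A=\cl(X)$, let $b\in K\setminus A$, and put $B=\cl(X\cup\{b\})$. Take $B_1,\dots,B_n$ as in Lemma~\ref{copies}, and let $b_i\in B_i$ be the image of $b$. The $b_i$ lie outside $A$, so they are pairwise distinct. By Lemma~\ref{elementary}, each has the same type as $b$ over $A$. Since $n$ is arbitrary, $b\notin\acl(A)$.
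\end{proof}

\subsection{Largeness}

\begin{proposition}\label{large}
The field $K$ is large.
\end{proposition}

\begin{proof}
Let $D$ be a curve over $K$ with a $K$-point $P$. Both are defined over some small $A\le K$. Put $B=A(D)^{\perf}$ and $S_B=S_A$. The extension $B/A$ is regular.

The valuation of $A(D)$ at $P$ is trivial on $A$ and has residue field $A$. Since $A$ is perfect, its extension to $B$ still has residue field $A$. Thus every projective $A$-variety with a $B$-point has an $A$-point. Applying this to the curves $C_{a,s}$ with $s\in S_A$, we see that $B$ is a small marked field with $A\le B$.

The generic point of $D$ lies in $D(B)\setminus D(A)$. By Lemma~\ref{copies}, $D(K)$ has at least $n$ elements for every $n$.
\end{proof}

\subsection{Defining the base field}

Let $\theta(b,s)$ be the universal formula
\[
\forall x\,\forall y\ \ y^\ell\ne g(x;b,s).
\]

\begin{lemma}\label{theta}
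Let $s\in S_K$. Then $F^\circ\subseteq\theta(K,s)\subseteq\overline{F(s)}$.
\end{lemma}

\begin{proof}
The first inclusion holds because $K$ is a marked field. For the second, let $b\in K$ be transcendental over $F(s)$. Put $A=\cl(\{b,s\})$, $D=C_{b,s}$ and $B=A(D)^{\perf}$, and let $S_B=S_A$. We claim that $B$ is a marked field.

Suppose that $C_{a,s'}$ has a $B$-point, where $a\in F^\circ$ and $s'\in S_A$. Since $A$ is perfect, $B$ is the union of the function fields of the inverse Frobenius twists of $D$. So the point is a morphism $D'\to C_{a,s'}$ over $A$, for one such twist $D'$. It is non-constant because $C_{a,s'}(A)=\emptyset$. The two curves have the same genus, and $C_{a,s'}$ descends to $\overline{F(s')}$. By Lemma~\ref{rigidity}(3), $D'$ descends to $\overline{F(s')}$, and hence so does $D$. By Lemma~\ref{moduli}, both $b$ and $s$ lie in $\overline{F(s')}$. This is impossible, as they are algebraically independent over $F$.

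Thus $B$ is a small marked field with $A\le B$, and by (R2) it embeds in $K$ over $A$. The image of the generic point of $D$ solves $y^\ell=g(x;b,s)$, so $\theta(b,s)$ fails in $K$.
\end{proof}

\begin{theorem}\label{definable}
There are $s_1,s_2\in K$ such that $F$ is defined in $K$ by
\[
z=0\ \lor\ z=1\ \lor\ \bigl(\theta(z,s_1)\land\theta(z,s_2)\bigr).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{pointless}, the field $F(s)^{\perf}$ with the single mark $s$ is a small marked field. Apply (R2) to the free amalgam of two copies of it over $F$. We obtain $s_1,s_2\in S_K$ that are algebraically independent over $F$. By Lemma~\ref{theta}, the set defined by the formula contains $F$, and it is contained in
\[
K\cap\overline{F(s_1)}\cap\overline{F(s_2)}=K\cap\overline{F}=F.\qedhere
\]
\end{proof}

\begin{remark}
The universal quantifiers cannot be replaced by existential ones. This follows from Proposition~\ref{large} and the theorem of Fehm \cite{Feh10} quoted in the introduction.
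\end{remark}

\subsection{Finite subsets of the base field}

For $u\in K\setminus F$, put
\[
X_u=\{a\in F : u-a\text{ is an }\ell\text{-th power in }K\}.
\]
By Theorem~\ref{definable}, these sets form a definable family.

\begin{theorem}\label{finite sets}
The sets $X_u$, for $u\in K\setminus F$, are exactly the finite subsets of $F$.
\end{theorem}

\begin{proof}
Let $u$ be transcendental over $F$ and let $X\subseteq F$ be finite. Let $E_X$ be obtained from $F(u)$ by adjoining one $\ell$-th root of $u-a$ for each $a\in X$. The elements $u-a$, for $a\in F$, are multiplicatively independent modulo $\ell$-th powers in $\overline{F}(u)$. By Kummer theory, $\overline{F}E_X$ is separable of degree $\ell^{|X|}$ over $\overline{F}(u)$, and it contains no $\ell$-th root of $u-a$ for $a\in F\setminus X$. In particular $[E_X:F(u)]=\ell^{|X|}$, and $E_X$ is regular over $F$.

Given $X$, the field $E_X^{\perf}$ with no marks is therefore a small marked field. It contains no $\ell$-th root of $u-a$ for $a\in F\setminus X$, since such a root is separable over $E_X$. By (R2) we may assume that $E_X^{\perf}\le K$. It is then relatively algebraically closed in $K$, so $X_u=X$.

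Conversely, let $u\in K\setminus F$. By (R1), the separable degree of $\cl(\{u\})$ over $F(u)$ is finite. It is at least $\ell^{|X|}$ for every finite $X\subseteq X_u$, so $X_u$ is finite.
\end{proof}

This completes the proof of the theorem stated in the introduction.

\section{Applications}

We now take $F$ to be algebraic over its prime field.

\begin{corollary}\label{main}
Let $F$ be an infinite algebraic extension of a prime field, or the field $\Q$. There is a complete theory $T_F$ of large perfect fields with the following properties.
\begin{enumerate}
\item For every infinite cardinal $\kappa$, the theory $T_F$ has a slim model and a non-slim model of transcendence degree $\kappa$.
\item $T_F$ does not eliminate $\exists^\infty$.
\end{enumerate}
In particular, in every characteristic and every infinite transcendence degree, there is a large slim field that is not very slim.
\end{corollary}

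\begin{proof}
The field $F$ is countable, infinite and perfect. By Lemma~\ref{elementary}, all rich marked fields over $F$ have the same theory $T_F$. Largeness is an elementary property, so the models of $T_F$ are large by Proposition~\ref{large}.

Let $K$ be rich of transcendence degree $\kappa$, as given by Proposition~\ref{existence}. For $X\subseteq K$, Theorem~\ref{acl} gives $\acl(X)\subseteq\cl(X)$. As $F$ is algebraic over the prime field, $\cl(X)$ is algebraic over the field generated by $X$. So $K$ is slim.

By Theorem~\ref{definable} and Lemma~\ref{subfield}, $K$ has a non-slim elementary extension. The failure of slimness is witnessed by a finite tuple. Take an elementary substructure of cardinality $\kappa$ that contains $K$ and this tuple. It is not slim, and its transcendence degree is $\kappa$. This proves (1). Part (2) follows from Theorem~\ref{finite sets}, which gives a definable family of finite sets of unbounded size.
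\end{proof}

\begin{remark}
The field $F$ is the algebraic part of every model of $T_F$, and the algebraic part of a field is determined up to isomorphism by its theory. So we obtain continuum many such theories in each characteristic.
\end{remark}

\begin{remark}
By \cite{JY23}, a theory of fields eliminates $\exists^\infty$ as soon as $\acl$ has the exchange property in all of its models. In a slim field $\acl$ has the exchange property. Corollary~\ref{main} therefore shows that exchange in models of every infinite transcendence degree is not enough for this conclusion.
\end{remark}

\begin{corollary}\label{integers}
In characteristic zero, every rich marked field defines $\Z$. Hence there are large slim fields of every infinite transcendence degree in which $\Z$ is definable.
\end{corollary}

\begin{proof}
We use the standard definition of $\N$ by finite sets. An element $n\in F$ lies in $\N$ iff there is a finite set $X\subseteq F$ such that $0\in X$ and $a+1\in X$ for all $a\in X\setminus\{n\}$. Indeed, for $n\in\N$ take $X=\{0,\dots,n\}$. For $n\notin\N$, any such $X$ would contain all of $\N$. By Theorems~\ref{definable} and~\ref{finite sets}, the condition is first-order in $K$.
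\end{proof}

\section{Questions}

Our examples are far from tame, and all of them fail to be very slim for the same reason. This leaves some natural questions.

\begin{question}
Is there a slim field of infinite transcendence degree that is not very slim and whose theory is decidable? Can the theory be simple, or NIP?
\end{question}

\begin{question}
Suppose that $K$ is an infinite slim field, and that every infinite definable subset of $K$ generates a field of infinite transcendence degree. Must $K$ be very slim?
\end{question}

\end{document}
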